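\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[textwidth=14.5cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\diff}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bulk universality for polyanalytic kernels]
{A short proof of bulk universality for polyanalytic correlation kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_{q,mQ,n}$ be the reproducing kernel of the polynomials in $L^2(e^{-mQ}\diff A)$ of degree less than $n$ in $z$ and less than $q$ in $\bar z$. For $q=2$ and locally real-analytic $Q$, Haimi proved that the modulus of the weighted kernel, rescaled at a bulk point, equals
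\[
|L^1_{q-1}(|\xi-\lambda|^2)|\,e^{-\frac12|\xi-\lambda|^2}+\mathrm O(m^{-1/2}),
\]
where $L^1_{q-1}$ is a Laguerre polynomial. We give a short proof, which works for every $q$ and needs only three derivatives of $Q$ near the point. It uses averages over circles and one application of H\"ormander's theorem for the ordinary $\bar\partial$-operator. Asymptotic expansions and estimates for $\bar\partial^q$ are not needed. The same ingredients give Haimi's off-diagonal estimate for every $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
The open disk of radius $r$ about $z$ is $\D(z,r)$, and $\D:=\D(0,1)$. We put $\diff A:=\pi^{-1}\diff x\,\diff y$ and $\Delta:=\partial\bar\partial$, where $\partial$ and $\bar\partial$ are the Wirtinger derivatives. The letters $C$ and $c$ denote positive constants which may change from line to line. They may depend on the data $Q,q,M$ below and on compact sets that have been fixed, but not on $m$, $n$, or the points and functions being estimated. The same applies to the threshold implicit in the words ``for large $m$''.

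\subsection{Spaces of polyanalytic polynomials}
Throughout, $q\ge1$ is an integer and $Q:\C\to\mathbb R$ is a $C^2$-smooth weight such that, for some $\epsilon>0$,
\begin{equation}\label{growth}
Q(z)\ge(1+\epsilon)\log|z|^2\qquad\text{for all large }|z|.
\end{equation}
For real $m\ge1$ we write
\[
\langle u,v\rangle_m:=\int_\C u\bar v\,e^{-mQ}\diff A,\qquad
\|u\|_m^2:=\langle u,u\rangle_m,\qquad
|u(z)|_m:=|u(z)|e^{-\frac12mQ(z)}.
\]
A function on a disk or on $\C$ is \emph{$q$-analytic} if it has the form $\sum_{j<q}\bar z^ju_j(z)$ with analytic $u_j$. This property survives multiplication by analytic functions and complex affine changes of variable. Our subject is the reproducing kernel $K_{q,mQ,n}$ of the finite-dimensional space
\[
A^2_{q,mQ,n}:=\operatorname{span}\{\bar z^jz^k\mid 0\le j<q,\ 0\le k<n\}\cap L^2(e^{-mQ}\diff A).
\]
The function $K_{q,mQ,n}(z,w)e^{-\frac12mQ(z)-\frac12mQ(w)}$ is the correlation kernel of a determinantal point process. For $q=1$ the points are eigenvalues of random normal matrices, and for $Q(z)=|z|^2$ they are free fermions in the lowest $q$ Landau levels.

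\subsection{Weighted potential theory}
Among the subharmonic minorants of $Q$ which equal $\log|z|^2+\mathrm O(1)$ near infinity there is a largest one, $\widehat Q$; see \cite{st}. The \emph{droplet} $\mathcal S$, which is compact, and the \emph{bulk} $\mathcal B$ are
\[
\mathcal S:=\{Q=\widehat Q\},\qquad
\mathcal B:=(\operatorname{int}\mathcal S)\cap\{\Delta Q>0\}.
\]
We use no regularity theory for $\widehat Q$. The definition and \eqref{growth} give
\begin{equation}\label{envelope}
\widehat Q(z)-C\le\log(1+|z|^2)\le Q(z)+C,\qquad z\in\C.
\end{equation}

\subsection{Analytic and polyanalytic Bergman kernels}
For $q=1$, universality of the kernel in the bulk is due to Ameur, Hedenmalm and Makarov \cite{ahm} and to Berman \cite{berman2}. Haimi and Hedenmalm found the scaling limit for $Q(z)=|z|^2$ and every $q$ in \cite{hh}. In \cite{hh2} they adapted the asymptotic expansions of Berman, Berndtsson and Sj\"ostrand \cite{bbs} to polyanalytic functions.

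Haimi \cite{haimi} then proved universality for $q=2$ and weights that are real-analytic near the point. His is the only earlier proof that we know of. It polarizes $Q$, computes two terms of a local kernel by an integration by parts algorithm, and passes to $K_{2,mQ,n}$ by solving $\bar\partial^2u=f$ under growth constraints. The last step iterates H\"ormander's estimate with a specially constructed second weight. For $q>2$, the leading term of the local kernel is identified in \cite[Section 7]{haimi}, but the required estimate for $\bar\partial^q$ is not carried out.

\subsection{Main results}
The following statement contains the main theorem of \cite{haimi}, which is Theorem 1.2 there. By $L^1_{q-1}$ we mean the Laguerre polynomial of degree $q-1$ and parameter $1$.

\begin{thm}\label{blowup}
Fix $q\ge1$, $M>0$ and $z_0\in\mathcal B$, and put
\begin{equation}\label{rescale}
z=z_0+\frac{\xi}{\sqrt{m\Delta Q(z_0)}},\qquad
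w=z_0+\frac{\lambda}{\sqrt{m\Delta Q(z_0)}}.
\end{equation}
If $Q$ is $C^3$-smooth near $z_0$, then, as $m\to\infty$,
\begin{equation}\label{limit}
\frac{|K_{q,mQ,n}(z,w)|}{m\Delta Q(z_0)}\,e^{-\frac12mQ(z)-\frac12mQ(w)}
=|L^1_{q-1}(|\xi-\lambda|^2)|\,e^{-\frac12|\xi-\lambda|^2}+\mathrm O(m^{-1/2}),
\end{equation}
uniformly for $n\ge m-M$ and for $(\xi,\lambda)$ in compact subsets of $\C^2$. If $Q$ is only $C^2$-smooth, the same holds with error $\mathrm o(1)$.
\end{thm}

The proof rests on expanding $Q$ about the point $w$ itself. Up to a harmonic polynomial and a small error, the weight is then radial, and the natural candidate for $K_{q,mQ,n}(z,w)$ is a product
\[
(\text{polynomial of degree $q-1$ in }|z-w|^2)\times(\text{analytic function of }z).
\]
This candidate nearly reproduces values at $w$, because the circular means of a $q$-analytic function are polynomials in the squared radius. It also nearly belongs to $A^2_{q,mQ,n}$. Indeed, the first factor is already a $q$-analytic polynomial, so only the \emph{analytic} factor has to be approximated, and this is a problem about $\bar\partial$ whatever the value of $q$. A function with these two properties is close to the reproducing kernel.

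The same two properties also give the second theorem of \cite{haimi}, Theorem 1.3 there, for every $q$. It is not used in the proof of Theorem \ref{blowup}.

\begin{thm}\label{offdiag}
Fix $q\ge1$, $M>0$ and a compact set $Y\subset\mathcal B$, and let $r_0:=\frac14\dist(Y,\C\setminus\mathcal B)$. For large $m$ and all $n\ge m-M$, $z_0\in Y$ and $z_1\in\mathcal S$,
\[
|K_{q,mQ,n}(z_0,z_1)|^2e^{-mQ(z_0)-mQ(z_1)}
\le Cm^2e^{-2\sqrt m\,\min\{r_0,|z_0-z_1|\}}.
\]
\end{thm}

Several ingredients are borrowed. The plan of building a local kernel and correcting it is that of \cite{bbs,ahm,haimi}. Correcting a cut-off exponential is Tian's peak section method \cite{tian}, and $\widehat Q$ is used to control the degree as in \cite{berman,ahm}. For $q=1$, direct comparison with the Gaussian weight appears in \cite{berman2,hksx}. Mean value formulas for polyanalytic functions, and their link with orthogonal polynomials, are known; see \cite{hy} and \cite[Section 3]{lmr}. Our contribution is to combine these through the factorization above. Apart from elementary analysis, the proofs quote only the orthogonality of the Laguerre polynomials and the textbook form of H\"ormander's theorem.

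\section{Construction of a local polyanalytic kernel}\label{localsection}

\subsection{A mean value formula}
The Laguerre polynomials $L_j$ are orthonormal in $L^2((0,\infty),e^{-t}\diff t)$, they satisfy $L_j(0)=1$, and $L:=L^1_{q-1}=L_0+\dots+L_{q-1}$; see \cite[\S5.1]{szego}. Testing on $p=L_j$, we find
\begin{equation}\label{laguerre}
\int_0^\infty p(t)L(t)e^{-t}\diff t=p(0)\qquad\text{for every polynomial $p$ of degree $<q$}.
\end{equation}
Fix a smooth radial function $\chi:\C\to[0,1]$ with compact support in $\D$ and with $\chi=1$ on $\D(0,\frac12)$.

\begin{lem}\label{mean}
If $R\ge1$ and $v$ is $q$-analytic in $\D(0,R)$, then
\begin{gather}
|v(0)|\le C\int_\D|v|\,\diff A,\label{mean1}\\
\bigg|v(0)-\int_{\D(0,R)}v(\zeta)L(|\zeta|^2)\chi(\zeta/R)e^{-|\zeta|^2}\diff A(\zeta)\bigg|
\le\frac CR\int_\D|v|\,\diff A,\label{mean2}
\end{gather}
where $C$ depends only on $q$.
\end{lem}

\begin{proof}
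Write $v(\zeta)=\sum_{j<q}\sum_{k\ge0}a_{jk}\bar\zeta^j\zeta^k$. For $t<R^2$, the mean of $v$ over the circle $|\zeta|^2=t$ is the polynomial $p(t):=\sum_{j<q}a_{jj}t^j$. All norms on the polynomials of degree $<q$ are equivalent, so
\[
\sum_{j<q}|a_{jj}|\le C\int_0^1|p(t)|\,\diff t\le C\int_\D|v|\,\diff A.
\]
Since $v(0)=a_{00}=p(0)$, this gives \eqref{mean1}. By \eqref{laguerre}, the difference in \eqref{mean2} equals
\[
\int_0^\infty p(t)L(t)\big(1-\chi(\sqrt t/R)\big)e^{-t}\diff t.
\]
As $0\le1-\chi(\sqrt t/R)\le2\sqrt t/R$, its modulus is at most $CR^{-1}\sum_j|a_{jj}|$.
\end{proof}

\subsection{Point evaluations}
For $w\in\C$, define an analytic polynomial $h_w$ and a real remainder $E_w$ by
\begin{gather}
h_w(z):=\tfrac12Q(w)+\partial Q(w)(z-w)+\tfrac12\partial^2Q(w)(z-w)^2,\notag\\
Q(z)=2\re h_w(z)+\Delta Q(w)|z-w|^2+E_w(z).\label{taylor}
\end{gather}
By Taylor's formula, $E_w(z)=\mathrm o(|z-w|^2)$ as $z\to w$, uniformly for $w\in\mathcal S$. The next bound is proved for $q=2$ in \cite{hh2}, also by means of circular averages, and sketched for general $q$ in \cite[Section 7]{haimi}.

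\begin{lem}\label{point}
If $w\in\mathcal S$ and $u$ is $q$-analytic in $\D(w,m^{-1/2})$, then
\[
|u(w)|_m^2\le Cm\int_{\D(w,m^{-1/2})}|u(z)|_m^2\,\diff A(z).
\]
\end{lem}

\begin{proof}
On this disk $m|Q-2\re h_w|\le C$, so $|ue^{-mh_w}|\le C|u|_m$. Apply \eqref{mean1} and the Cauchy--Schwarz inequality to $v(\zeta):=(ue^{-mh_w})(w+m^{-1/2}\zeta)$.
\end{proof}

\subsection{The local kernel}
Fix a compact set $X\subset\mathcal B$. For $w\in X$ we abbreviate
\[
b:=\Delta Q(w),\qquad \zeta:=\sqrt{mb}\,(z-w),
\]
and note that $c\le b\le C$. Choose $r>0$, independent of $m$, so small that for all $w\in X$
\begin{equation}\label{radius}
\D(w,r)\subset\mathcal S\qquad\text{and}\qquad
m|E_w(z)|\le\tfrac12|\zeta|^2\quad\text{for }z\in\D(w,r).
\end{equation}
Errors will be measured by
\[
\eta_m:=m^{-1/2}+\sup\bigg\{\frac{m|E_w(z)|}{1+|\zeta|^3}\ \bigg|\ w\in X,\ z\in\D(w,r)\bigg\}.
\]
If $Q$ is $C^3$-smooth near $X$, then $|E_w(z)|\le C|z-w|^3$, and so $\eta_m=\mathrm O(m^{-1/2})$. In any case $\eta_m\to0$. Indeed, the quotient is at most $C|E_w(z)|/|z-w|^2=\mathrm o(1)$ when $0<|z-w|\le m^{-1/4}$, and at most $1/|\zeta|=\mathrm O(m^{-1/4})$ when $|z-w|>m^{-1/4}$.

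Our local kernel is
\[
G_w:=\ell_w\,\chi_w\,e^{mh_w},\qquad
\ell_w(z):=mb\,L(mb|z-w|^2),\qquad
\chi_w(z):=\chi\Big(\frac{z-w}{r}\Big).
\]
It is $q$-analytic in $\D(w,r/2)$. By \eqref{taylor} and \eqref{radius},
\begin{equation}\label{Gsize}
|G_w(z)|_m=mb\,|L(|\zeta|^2)|\,\chi_w(z)\,e^{-\frac12|\zeta|^2-\frac12mE_w(z)}
\le Cm\,e^{-cm|z-w|^2}.
\end{equation}

\begin{prop}\label{repro}
For large $m$, all $w\in X$ and all $q$-analytic functions $u$ on $\C$,
\[
\big|u(w)e^{-\frac12mQ(w)}-\langle u,G_w\rangle_m\big|
\le C\eta_m\,m\int_{\D(w,r)}|u(z)|_m\,e^{-cm|z-w|^2}\diff A(z).
\]
\end{prop}

\begin{proof}
Let $m$ be so large that $R:=r\sqrt{mb}\ge1$, and put $v(\zeta):=u(z)e^{-mh_w(z)}$ and $E:=E_w(z)$. Then $v$ is $q$-analytic and $v(0)=u(w)e^{-\frac12mQ(w)}$. By \eqref{taylor}, we have $|v(\zeta)|=|u(z)|_m\,e^{\frac12|\zeta|^2+\frac12mE}$ and
\[
\langle u,G_w\rangle_m
=\int_{\D(0,R)}v(\zeta)L(|\zeta|^2)\chi(\zeta/R)e^{-|\zeta|^2}e^{-mE}\diff A(\zeta).
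\]
Deleting the factor $e^{-mE}$ changes the integrand by at most
\begin{align*}
|u(z)|_m\,|L(|\zeta|^2)|\,e^{-\frac12|\zeta|^2}\big|e^{\frac12mE}-e^{-\frac12mE}\big|
&\le|u(z)|_m\,|L(|\zeta|^2)|\,m|E|\,e^{-\frac14|\zeta|^2}\\
&\le C\eta_m|u(z)|_m\,e^{-\frac18|\zeta|^2}.
\end{align*}
Here we used $|e^{x/2}-e^{-x/2}|\le|x|e^{|x|/2}$, then \eqref{radius}, and then the definition of $\eta_m$. By \eqref{mean2}, the integral that remains differs from $v(0)$ by at most
\[
\frac CR\int_\D|v|\,\diff A\le C\eta_m\int_\D|u(z)|_m\,e^{-\frac18|\zeta|^2}\diff A(\zeta).
\]
Add the two errors and substitute $\diff A(\zeta)=mb\,\diff A(z)$.
\end{proof}

\section{Approximation of the local kernel by polynomials}\label{hormandersection}

We use the one-variable case of \cite[Theorem 4.4.2]{horm}: \emph{if $\varphi$ is subharmonic on $\C$ and $g\in L^2(e^{-\varphi}\diff A)$, then $\bar\partial s=g$ has a distributional solution $s\in L^2_{\mathrm{loc}}(\C)$ with}
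\begin{equation}\label{hormander}
\int_\C\frac{|s|^2e^{-\varphi}}{(1+|z|^2)^2}\,\diff A\le\int_\C|g|^2e^{-\varphi}\diff A.
\end{equation}

\begin{prop}\label{approx}
For large $m$, all $n\ge m-M$ and all $w\in X$, there is $F_w\in A^2_{q,mQ,n}$ with $\|F_w-G_w\|_m\le Ce^{-cm}$.
\end{prop}

\begin{proof}
Let $m>\kappa:=M+2q$, and take $\varphi:=(m-\kappa)\widehat Q$ and $g:=e^{mh_w}\bar\partial\chi_w$. The function $g$ vanishes outside the annulus $r/2\le|z-w|<r$. On this annulus $\widehat Q=Q$, so \eqref{taylor} and \eqref{radius} give $|g|^2e^{-\varphi}\le Ce^{-mbr^2/8}$. Hence there is a solution $s$ for which the left side of \eqref{hormander} is at most $Ce^{-cm}$.

The function $P:=\chi_we^{mh_w}-s$ satisfies $\bar\partial P=0$, so it is entire. By the first inequality in \eqref{envelope},
\[
\int_\C|P|^2(1+|z|^2)^{-(m-\kappa+2)}\diff A<\infty.
\]
Since monomials are orthogonal on circles, $P$ is a polynomial of degree less than $m-\kappa+1$. Put $F_w:=\ell_wP$. Its degree in $\bar z$ is less than $q$, and its degree in $z$ is less than $m-\kappa+q\le n$.

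Finally, $G_w-F_w=\ell_ws$. From $\widehat Q\le Q$, the second inequality in \eqref{envelope}, and $\kappa\ge2q$, we get
\[
|\ell_w|^2e^{-mQ}\le Cm^{2q}(1+|z|^2)^{2q-2}e^{-\kappa Q}e^{-\varphi}
\le Cm^{2q}(1+|z|^2)^{-2}e^{-\varphi}.
\]
Thus $\|G_w-F_w\|_m^2\le Cm^{2q}e^{-cm}$. In particular $\|F_w\|_m<\infty$, so $F_w\in A^2_{q,mQ,n}$. Decreasing $c$ absorbs the power of $m$.
\end{proof}

\section{Local blow-up in the bulk}\label{blowupsection}

Write $K_w:=K_{q,mQ,n}(\cdot,w)e^{-\frac12mQ(w)}$, so that
\begin{equation}\label{reproducing}
\langle u,K_w\rangle_m=u(w)e^{-\frac12mQ(w)},\qquad u\in A^2_{q,mQ,n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $X\subset\mathcal B$ be a small closed disk centered at $z_0$, and let $w\in X$. Proposition \ref{repro}, \eqref{reproducing} and the Cauchy--Schwarz inequality give
\[
|\langle u,K_w-G_w\rangle_m|\le C\eta_m\sqrt m\,\|u\|_m,\qquad u\in A^2_{q,mQ,n}.
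\]
Since $\eta_m\sqrt m\ge1$, Proposition \ref{approx} lets us replace $G_w$ by $F_w$ here. The choice $u=K_w-F_w$ then yields $\|K_w-F_w\|_m\le C\eta_m\sqrt m$, and therefore
\[
\|K_w-G_w\|_m\le C\eta_m\sqrt m.
\]

Now let $z,w$ be as in \eqref{rescale}, with $(\xi,\lambda)$ in a fixed compact set. For large $m$ both points lie in $X$, and $\D(z,m^{-1/2})$ is contained in $\D(w,r/2)$, where $K_w-G_w$ is $q$-analytic. Lemma \ref{point} at the point $z$ gives
\begin{equation}\label{close}
|K_w(z)-G_w(z)|_m\le C\eta_m\,m.
\end{equation}
Put $\beta:=\Delta Q(w)/\Delta Q(z_0)$, so that $|\zeta|^2=\beta|\xi-\lambda|^2$. By \eqref{close} and \eqref{Gsize}, the left side of \eqref{limit} equals
\[
\beta\,\big|L(\beta|\xi-\lambda|^2)\big|\,e^{-\frac12\beta|\xi-\lambda|^2-\frac12mE_w(z)}+\mathrm O(\eta_m).
\]
As $\zeta$ is bounded, $mE_w(z)=\mathrm O(\eta_m)$. Both $\eta_m$ and $\beta-1$ tend to zero, and both are $\mathrm O(m^{-1/2})$ if $Q$ is $C^3$-smooth near $X$. The theorem follows.
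\end{proof}

\begin{rem}
The estimate \eqref{close} also determines the phase of the kernel. Expanding $\partial Q(w)$ and $\partial^2Q(w)$ about $z_0$ gives
\[
mh_w(z)-\tfrac12mQ(w)=mh_{z_0}(z)-mh_{z_0}(w)+\bar\lambda(\xi-\lambda)+\mathrm o(1).
\]
So the rescaled correlation kernel, multiplied by $e^{\mathrm im\im(h_{z_0}(w)-h_{z_0}(z))}$, tends to
\[
L^1_{q-1}(|\xi-\lambda|^2)\,e^{\xi\bar\lambda-\frac12|\xi|^2-\frac12|\lambda|^2}.
\]
The unimodular factor cancels in determinants. Hence all intensity functions of the rescaled point process converge locally uniformly.
\end{rem}

\section{An off-diagonal estimate}\label{offdiagsection}

Exponential weights with a Lipschitz exponent are the usual route to off-diagonal decay; see \cite{ahm,christ,haimi}. There they enter weighted $L^2$-estimates for differential operators. Here we insert such a weight directly into Proposition \ref{repro}.

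\begin{proof}[Proof of Theorem \ref{offdiag}]
We use Sections \ref{localsection} and \ref{hormandersection} with $X:=\{w\mid\dist(w,Y)\le r_0\}$. Put $u:=K_{z_1}$. By \eqref{reproducing} and Lemma \ref{point}, $\|u\|_m^2=|u(z_1)|_m\le C\sqrt m\,\|u\|_m$. Using the lemma once more, we obtain
\begin{equation}\label{apriori}
\|u\|_m\le C\sqrt m,\qquad |u(z)|_m\le Cm\quad\text{for }z\in\mathcal S.
\end{equation}
Let $w\in X$. Since $|\langle u,F_w\rangle_m|=|F_w(z_1)|_m$, Lemma \ref{point} applied to $F_w$ and \eqref{apriori} show that
\[
|\langle u,G_w\rangle_m|
\le C\sup_{z\in\D(z_1,m^{-1/2})}|G_w(z)|_m+C\sqrt m\,\|F_w-G_w\|_m
\le Cm\,e^{-cm|w-z_1|^2}.
\]
The last step uses \eqref{Gsize}, Proposition \ref{approx} and $|w-z_1|\le\operatorname{diam}\mathcal S$. Proposition \ref{repro} now gives
\begin{equation}\label{selfbound}
|u(w)|_m\le Cm\,e^{-cm|w-z_1|^2}
+C\eta_m\,m\int_{\D(w,r)}|u(z)|_m\,e^{-cm|z-w|^2}\diff A(z).
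\end{equation}

Put $d:=\min\{r_0,|z_0-z_1|\}$ and $\rho(z):=\sqrt m\,\max\{d-|z-z_0|,0\}$. The function $\rho$ is $\sqrt m$-Lipschitz, and it vanishes at $z_1$ and outside $X$. Let $N$ be the maximum of $|u|_me^\rho$ on $\mathcal S$, attained at a point $w$. If $\rho(w)=0$, then $N\le Cm$ by \eqref{apriori}. Otherwise $w\in X$, and we multiply \eqref{selfbound} by $e^{\rho(w)}$. Since $\rho(w)\le\sqrt m|w-z_1|$, $\rho(w)\le\rho(z)+\sqrt m|z-w|$ and $\D(w,r)\subset\mathcal S$, we get
\[
N\le Cm\sup_{x\ge0}e^{x-cx^2}+C\eta_mN\int_\C e^{|\zeta|-c|\zeta|^2}\diff A(\zeta).
\]
For large $m$ the last term is at most $N/2$, because $\eta_m\to0$. So $N\le Cm$ in both cases. In particular $|u(z_0)|_m\le Cm\,e^{-\sqrt m\,d}$, and squaring gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahm} Y. Ameur, H. Hedenmalm, N. Makarov, \emph{Berezin transform in polynomial Bergman spaces}, Comm. Pure Appl. Math. {\bf 63} (2010), 1533--1584.

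\bibitem{berman} R. Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. {\bf 58} (2009), no. 4.

\bibitem{berman2} R. Berman, \emph{Determinantal point processes and fermions on complex manifolds: Bulk universality}, arXiv:0811.3341.

\bibitem{bbs} R. Berman, B. Berndtsson, J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. {\bf 46} (2008), 197--217.

\bibitem{christ} M. Christ, \emph{Upper bounds for Bergman kernels associated to positive line bundles with smooth Hermitian metrics}, arXiv:1308.0062.

\bibitem{hy} H. Hachadi, E. H. Youssfi, \emph{The polyanalytic reproducing kernels}, arXiv:1901.01278.

\bibitem{haimi} A. Haimi, \emph{Bulk asymptotics for polyanalytic correlation kernels}, J. Funct. Anal. {\bf 266} (2014). References in the text are to arXiv:1305.2030.

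\bibitem{hh} A. Haimi, H. Hedenmalm, \emph{The polyanalytic Ginibre ensembles}, J. Stat. Phys. {\bf 153} (2013), 10--47.

\bibitem{hh2} A. Haimi, H. Hedenmalm, \emph{Asymptotic expansion of polyanalytic Bergman kernels}, J. Funct. Anal. {\bf 267} (2014); arXiv:1303.0720.

\bibitem{hksx} H. Hezari, C. Kelleher, S. Seto, H. Xu, \emph{Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann-Fock model}, arXiv:1411.7438.

\bibitem{horm} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third edition, North-Holland, Amsterdam, 1990.

\bibitem{lmr} C. R. Leal-Pacheco, E. A. Maximenko, G. Ramos-Vazquez, \emph{Homogeneously polyanalytic kernels on the unit ball and the Siegel domain}, arXiv:2102.01235.

\bibitem{st} E. B. Saff, V. Totik, \emph{Logarithmic potentials with external fields}, Springer, Berlin, 1997.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, American Mathematical Society, Providence, RI, 1975.

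\bibitem{tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\end{thebibliography}
\end{document}
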